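\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimality of subsets of tight projective codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that among any $d^2-d+2$ unit vectors in $\C^d$ there are two whose inner product has modulus at least $1/\sqrt{d+1}$. The number of vectors cannot be lowered when $d-1$ is a prime power. Consequently, a set of $d^2$ equiangular lines remains an optimal packing after up to $d-2$ lines are removed; for one line this was conjectured by Jasper, King, and Mixon. We prove analogous bounds over the reals, quaternions, and octonions. When at most about $\sqrt d$ real or complex lines are removed, we also describe all cases of equality and show that their angles are linearly stable.
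\end{abstract}

\section{Definitions and main results}

Let $\F$ be one of $\R,\C,\HH$ and $d\geq 2$, or let $\F=\OO$ and $d=3$. We put $\beta=\dim_\R\F$ and denote by $\cH$ the real space of Hermitian $d\times d$ matrices over $\F$, with the inner product $\langle A,B\rangle=\re\tr(AB)$. The points of the projective space $\F\mathbb{P}^{d-1}$ are the matrices $P\in\cH$ with $P^2=P$ and $\tr P=1$. For $\F\neq\OO$, the line spanned by a unit vector $x$ corresponds to $P=xx^*$, and $\langle xx^*,yy^*\rangle=|x^*y|^2$.

A set of $N$ points is a projective $(d,N,s)$-code if $\langle P,Q\rangle\leq s$ for any two distinct points $P,Q$ of the set. We write $s_\F(d,N)$ for the least $s$ for which such a code exists, and call the codes attaining this value optimal. Two numbers are used throughout:
$$
D=\dim\cH=d+\beta\binom d2,\qquad \sigma=\frac{\beta}{\beta d+2}.
$$
Thus $(D,\sigma)=\left(\frac{d(d+1)}2,\frac1{d+2}\right)$ over $\R$ and $(D,\sigma)=\left(d^2,\frac1{d+1}\right)$ over $\C$.

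Finding $s_\F(d,N)$ is the line packing problem; see Conway, Hardin, Sloane \cite{CHS}, Cohn, Kumar, Minton \cite{CKM}, and Jasper, King, Mixon \cite{JKM}. For $N>D$ one has the orthoplex bound \cite{Ran,CHS} and the bounds of Levenshtein \cite{Lev}, and for $N$ close to $d$ there is the bound of Bukh and Cox \cite{BC}. Between these ranges the basic estimate is the Welch bound \cite{Wel}, which is the linear programming bound for the polynomial $t-s$. We state it with its slack terms.

\begin{theorem}\label{thm:lp}
Every $(d,N,s)$-code $\{P_1,\ldots,P_N\}$ satisfies
\begin{equation}\label{eq:lp}
0\leq\sum_{i\neq j}\bigl(s-\langle P_i,P_j\rangle\bigr)\leq N(1-s)-N^2\left(\frac1d-s\right).
\end{equation}
\end{theorem}

\begin{proof}
The matrix $A=\sum_i P_i$ has trace $N$, so $\langle A,A\rangle\geq N^2/d$. Expanding $\langle A,A\rangle$ gives the second inequality. The first one holds term by term.
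\end{proof}

For $s=\sigma$, inequality (\ref{eq:lp}) gives $N\leq D$. If $N=D$, then all slack terms vanish, and the inner product of any two distinct points is $\sigma$.

\begin{definition}
A projective $(d,D,\sigma)$-code is called tight.
\end{definition}

Examples are listed in Table \ref{tab:tight}. Complex tight codes are known as SICs. Zauner \cite{Zau} conjectured that they exist in every dimension, and exact constructions cover all $d\leq21$ and many larger $d$ \cite{SG,ACFW}.

\begin{table}[ht]
\caption{Tight codes, and the sizes $N<D$ for which Corollary \ref{cor:opt} solves the packing problem.}\label{tab:tight}
\begin{center}
\begin{tabular}{cccccc}
$\F$ & $d$ & $D$ & $\sigma$ & $N$ & Existence\\
\hline
$\R$ & $3$ & $6$ & $1/5$ & $5$ & \cite{LS}\\
$\R$ & $7$ & $28$ & $1/9$ & $23,\ldots,27$ & \cite{LS}\\
$\R$ & $23$ & $276$ & $1/25$ & $255,\ldots,275$ & \cite{LS}\\
$\C$ & $d$ & $d^2$ & $1/(d+1)$ & $d^2-d+2,\ldots,d^2-1$ & if a SIC exists\\
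$\HH$ & $3$ & $15$ &  $2/7$ & $14$ & \cite{CKM}\\
$\OO$ & $3$ & $27$ & $4/13$ & $26$ & \cite{CKM}
\end{tabular}
\end{center}
\end{table}

We ask whether the remaining points can be spread further apart after some points of a tight code are removed. For five lines in $\R^3$ they cannot, by a result of Fejes T\'oth \cite{FT}. On numerical evidence, Jasper, King, and Mixon \cite{JKM} conjectured that a SIC with one point removed is optimal (here one needs $d\geq3$). Theorem \ref{thm:lp} does not decide this, since for $N<D$ it allows values $s<\sigma$. Our main result proves the conjecture, with $d-2$ points removed instead of one.

\begin{theorem}[Bound for codes of nearly maximal size]\label{thm:main}
If $N\geq D-d+2$, then every $(d,N,s)$-code has $s\geq\sigma$.
\end{theorem}

The theorem does not assume that a tight code exists. When one does, the bound is attained.

\begin{corollary}\label{cor:opt}
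If $\F\mathbb{P}^{d-1}$ contains a tight code, then $s_\F(d,N)=\sigma$ for $D-d+2\leq N\leq D$, and every subset of a tight code with at least $D-d+2$ points is optimal.
\end{corollary}

The range is best possible. If $d-1$ is a prime power, Singer difference sets give $d^2-d+1$ complex lines with $s=(d-1)/d^2<\sigma$ \cite{XZG}. Over $\R$, the range is sharp for $d=3$ and $d=6$, where there are $4$ and $16$ lines with $s=1/9$ \cite{LS}. Over $\HH$ and $\OO$, it is sharp for $d=3$, by the codes with $13$ and $25$ points in \cite{CKM}.

The closest earlier results concern equiangular tight frames, that is, codes for which the right side of (\ref{eq:lp}) is zero. Theorem \ref{thm:main} implies that there are none with $D-d+1<N<D$. Sz\"oll\H{o}si \cite{Sz} proved this for $8$ lines in $\C^3$ by computer, and the cases $N=14$ over $\HH$ and $N=26$ over $\OO$ were left open in \cite{CKM}. To our knowledge, the complex case was recently settled for all $d$ by Fickus, Jasper, and Mixon \cite{FJM} with a rank argument. That result suggested the range in Theorem \ref{thm:main}; we quote it from memory and do not use it. Such nonexistence results show that the Welch bound is not attained, but they do not determine $s_\F(d,N)$.

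Next we describe the cases of equality when fewer points are missing. We assume that $\F=\R$ or $\C$ and that the integer $k\geq1$ satisfies
\begin{equation}\label{eq:range}
\max\{(k+1)^2,\,6k-2\}<1/\sigma.
\end{equation}
The second entry of the maximum matters only for $k=2$.

\begin{theorem}[Completion to a tight code]\label{thm:completion}
Under condition (\ref{eq:range}), every real or complex $(d,D-k,\sigma)$-code is contained in a tight code.
\end{theorem}

In particular, for $d\geq4$ a SIC in $\C^d$ exists if and only if $s_\C(d,d^2-1)=1/(d+1)$. The inequality in (\ref{eq:range}) has to be strict. Indeed, let $\omega$ run over the cube roots of unity. The eight lines in $\C^3$ spanned by $(-\omega,0,1)$, $(1,-\omega,0)$, and $(0,1,\pm1)$ form a $(3,8,1/4)$-code, and two of them are orthogonal.

\begin{theorem}[Strong stability of inner products]\label{thm:stability}
Under condition (\ref{eq:range}), there are $C,\varepsilon_0>0$ depending only on $d$ such that, for $0<\varepsilon<\varepsilon_0$, any two distinct points $P,Q$ of a real or complex $(d,D-k,\sigma+\varepsilon)$-code satisfy $|\langle P,Q\rangle-\sigma|\leq C\varepsilon$.
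\end{theorem}

Our argument shares some features with the method of B\"or\"oczky and Glazyrin \cite{BG} for the stability of spherical codes. They keep the slack terms of a nearly sharp linear programming bound, use that these terms all have the same sign, and control the remaining errors by Gram determinants of small subconfigurations. They relax $s$ and keep $N$ fixed. We relax $N$, and then the slack in (\ref{eq:lp}) is no longer small. We therefore weight the slack terms by $2\times2$ Gram determinants. This gives an exact identity whose remainder depends only on $D-N$ Hermitian matrices. The remainder has the form of the curvature in the Gauss equation, so we can treat it by Hermitian versions of lemmas of Otsuki \cite{Ots}, Florit \cite{Flo}, and Cartan \cite{Car} on submanifolds of small codimension. Projection onto the span of the matrices $P_i$, which underlies the identity, was used for equiangular lines by Balla \cite{Bal}.

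Section \ref{sect:gram} contains the identity. Section \ref{sect:minors} collects the lemmas on Hermitian matrices and ends with the proof of Theorem \ref{thm:main}, which needs only the first of them. Theorems \ref{thm:completion} and \ref{thm:stability} are proved in Sections \ref{sect:completion} and \ref{sect:stability}.

\section{An identity for Gram matrices of projective codes}\label{sect:gram}

We use two standard facts; for $\F=\OO$ see \cite{CKM,FK}. First, every point $P$ satisfies
\begin{equation}\label{eq:point}
P_{11}\geq0,\qquad P_{22}\geq0,\qquad |P_{12}|^2=P_{11}P_{22}.
\end{equation}
Second, the unitary group over $\F$, or the group $F_4$ when $\F=\OO$, acts linearly on $\cH$ and preserves the trace, the inner product, and the set of points. This action can bring any matrix of $\cH$ to diagonal form, with its real eigenvalues in any prescribed order.

Let $0\leq s<1/d$. Since $(\tr A)^2\leq d\langle A,A\rangle$, the form
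$$
[A,B]=\langle A,B\rangle-s\tr A\tr B
$$
is positive definite on $\cH$. For a $(d,N,s)$-code $X=\{P_1,\ldots,P_N\}$ we define the slack matrix $\Phi=(\varphi_{ij})$ by $\varphi_{ii}=0$ and $\varphi_{ij}=s-\langle P_i,P_j\rangle\geq0$ for $i\neq j$. The Gram matrix of $X$ with respect to the new form is
$$
G=\bigl([P_i,P_j]\bigr)=(1-s)I-\Phi.
$$
The slack graph of $X$ has an edge $ij$ whenever $\varphi_{ij}>0$.

\begin{lemma}\label{lem:inverse}
The matrix $G$ is invertible, and its inverse is
\begin{equation}\label{eq:series}
(w_{ij})=\sum_{n\geq0}(1-s)^{-n-1}\Phi^n.
\end{equation}
In particular, $w_{ij}\geq\varphi_{ij}\geq0$, and $w_{ij}>0$ if and only if $i$ and $j$ lie in the same component of the slack graph.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, the spectral radius $\rho$ of $\Phi$ is an eigenvalue with a non-negative unit eigenvector $(c_i)$. The matrix $A=\sum_i c_iP_i$ has positive trace, so $0<[A,A]=1-s-\rho$. Hence the series converges to $G^{-1}$. The other statements are read off from the series.
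\end{proof}

It follows that $P_1,\ldots,P_N$ are linearly independent. Put $k=D-N$. We call $B_1,\ldots,B_k$ a \emph{complementary family} of $X$ if these matrices form an orthonormal basis of the orthogonal complement of $X$ in $\cH$, both with respect to $[\cdot,\cdot]$.

Consider the symmetric bilinear form
$$
q(A,B)=\tfrac12(A_{11}B_{22}+A_{22}B_{11})-\re\bigl(A_{12}\overline{B_{12}}\bigr).
$$
Its value $q(A,A)$ is the leading principal $2\times2$ minor of $A$. By (\ref{eq:point}) and the inequality of arithmetic and geometric means, all points $P,Q$ satisfy
\begin{equation}\label{eq:qsign}
q(P,P)=0,\qquad q(P,Q)\geq0.
\end{equation}

\begin{lemma}\label{lem:identity}
Every $(d,N,s)$-code with $0\leq s<1/d$ and every complementary family satisfy
\begin{equation}\label{eq:identity}
\sum_{i\neq j}w_{ij}\,q(P_i,P_j)+\sum_{a=1}^kq(B_a,B_a)=\kappa(s),
\end{equation}
where
$$
\kappa(s)=\frac{s}{1-ds}-\frac\beta2=\frac{(\beta d+2)(s-\sigma)}{2(1-ds)}.
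$$
\end{lemma}

\begin{proof}
We compute the trace of $q$ with respect to $[\cdot,\cdot]$ in two ways. The basis $P_1,\ldots,P_N,B_1,\ldots,B_k$ has the Gram matrix $G\oplus I$. Since $q(P_i,P_i)=0$, the trace equals the left side of (\ref{eq:identity}).

Now consider the original inner product $\langle\cdot,\cdot\rangle$. It has an orthonormal basis formed by the diagonal matrix units and the matrices whose only non-zero entries are $e/\sqrt2$ and $\bar e/\sqrt2$ in positions $(i,j)$ and $(j,i)$. Here $i<j$, and $e$ runs over an orthonormal basis of $\F$. The $\beta$ matrices with $(i,j)=(1,2)$ contribute $-1/2$ each to the trace of $q$, and all others contribute $0$. So the trace with respect to $\langle\cdot,\cdot\rangle$ is $-\beta/2$.

The two inner products agree on matrices of trace zero, and $I$ is orthogonal to these matrices for both. We have $\langle I,I\rangle=d$, $[I,I]=d(1-ds)$, and $q(I,I)=1$. Therefore the trace with respect to $[\cdot,\cdot]$ is
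\[
-\frac\beta2-\frac1d+\frac1{d(1-ds)}=\kappa(s).\qedhere
\]
\end{proof}

\section{Principal minors of families of Hermitian matrices}\label{sect:minors}

In the lemmas of this section $\F\neq\OO$, the space $\F^d$ is a right vector space, and $B_1,\ldots,B_k$ are arbitrary Hermitian matrices. For $u,v\in\F^d$ we put
\begin{align*}
\alpha(u)&=(u^*B_1u,\ldots,u^*B_ku)\in\R^k,\\
Z(u)&=\{v\in\F^d:\ u^*B_av=0\text{ for all }a\},\\
K(u,v)&=\alpha(u)\cdot\alpha(v)-\sum_{a=1}^k|u^*B_av|^2.
\end{align*}
The subspace $Z(u)$ has codimension at most $k$ over $\F$. If $u,v$ are the first two coordinate vectors, then $K(u,v)=\sum_aq(B_a,B_a)$. To \emph{rotate} the family means to replace $B_a$ by $\sum_bO_{ab}B_b$, where $O$ is a real orthogonal matrix. This does not change $K$ or $Z(u)$.

The first lemma adapts the argument of Otsuki \cite{Ots}.

\begin{lemma}\label{lem:otsuki}
Suppose that $u$ minimizes $\|\alpha(u)\|$ over the unit vectors of a subspace $W$. Then $K(u,v)\geq\|\alpha(u)\|^2$ for every unit vector $v\in W\cap Z(u)$.
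\end{lemma}

\begin{proof}
After changing the sign of $v$, we may assume $\re(u^*v)\geq0$. For $t>0$ we then have $\|u+tv\|^2\geq1+t^2$ and $\alpha(u+tv)=\alpha(u)+t^2\alpha(v)$. The choice of $u$ gives
$$
\|\alpha(u)+t^2\alpha(v)\|^2\geq(1+t^2)^2\|\alpha(u)\|^2.
$$
Letting $t\to0$, we get $\alpha(u)\cdot\alpha(v)\geq\|\alpha(u)\|^2$. The left side equals $K(u,v)$ because $v\in Z(u)$.
\end{proof}

In the next three lemmas $\F=\R$ or $\C$. The real case of the following one is due to Florit \cite{Flo}.

\begin{lemma}\label{lem:florit}
If $K(u,v)\leq0$ for all $u,v$ in a subspace $W$, then $W$ has a subspace $T$ of codimension at most $k$ such that $u^*B_av=0$ for all $u,v\in T$ and all $a$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$, for all $k$ at once. If $\dim W\leq k$, take $T=0$. Otherwise choose $u$ as in Lemma \ref{lem:otsuki}. The space $W'=W\cap Z(u)$ is non-zero, so that lemma gives $\alpha(u)=0$. Let $p$ be the codimension of $W'$ in $W$. If $p=0$, we apply the induction hypothesis to $W\cap u^\perp$ and adjoin $u$ to the resulting subspace.

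Let $p>0$. For $v\in W'$, $z\in W$, and real $t$ we have
$$
0\geq K(u+tz,v)=2t\sum_a\re(u^*B_az)\,v^*B_av+O(t^2).
$$
Thus $\alpha(v)$ is orthogonal to the subspace $Y=\{(\re(u^*B_az))_a:z\in W\}$ of $\R^k$. The image of $W$ under $z\mapsto(u^*B_az)_a$ has dimension $p$ over $\F$ and lies in the $\F$-span of $Y$, so $\dim_\R Y\geq p$. After a rotation of the family, $p$ of the matrices satisfy $v^*B_av=0$ for all $v\in W'$, and hence define the zero form on $W'$. The induction hypothesis, applied to $W'$ and the other $k-p$ matrices, gives $T$.
\end{proof}

We will also use the form
$$
R(u,y,v,z)=\sum_a\bigl((u^*B_ay)(v^*B_az)-(u^*B_az)(v^*B_ay)\bigr),
$$
for which $R(u,u,v,v)=K(u,v)$.

\begin{lemma}\label{lem:polar}
There is an absolute constant $c_0$ such that $\max|R|\leq c_0\max|K|$, where both maxima are taken over unit vectors.
\end{lemma}

\begin{proof}
Over $\C$, the form $R$ is sesquilinear in $(u,y)$ and in $(v,z)$, so it is recovered from $K$ by two applications of the polarization identity. Over $\R$, polarization recovers the form $\widetilde K(u,y;v,z)$ that is symmetric and bilinear in each pair and satisfies $\widetilde K(u,u;v,v)=K(u,v)$. Expanding shows that $\widetilde K(u,y;v,z)-\widetilde K(u,z;v,y)=\frac32R(u,y,v,z)$.
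\end{proof}

Over $\R$, the last lemma is Cartan's theorem on exteriorly orthogonal forms \cite{Car}.

\begin{lemma}\label{lem:cartan}
Suppose that $K$ vanishes identically and that the ranges of $B_1,\ldots,B_k$ span a subspace $W$ with $\dim W\geq k\geq1$. Then, after a rotation of the family, every $B_a$ has rank at most one.
\end{lemma}

\begin{proof}
Choose $u\in W$ as in Lemma \ref{lem:otsuki}. If $\alpha(u)=0$, then $K(u,\cdot)=0$ gives $B_au=0$ for all $a$, so $u\perp W$, which is impossible. Hence $\alpha(u)\neq0$, and Lemma \ref{lem:otsuki} shows that $W\cap Z(u)=0$. The map $z\mapsto(u^*B_az)_a$ from $W$ to $\F^k$ is therefore injective, and so bijective. Let $f_1,\ldots,f_k$ be the basis of $W$ with $u^*B_af_b=\delta_{ab}$, and put $t_{abc}=f_a^*B_bf_c$.

By Lemma \ref{lem:polar}, $R=0$. The equation $R(u,f_b,f_a,f_c)=0$ says that $t_{abc}=t_{acb}$. Also $t_{abc}=\overline{t_{cba}}$, because $B_b$ is Hermitian. These relations give $t_{abc}=\overline{t_{bca}}$, and three cyclic shifts show that $t_{abc}$ is real. Thus $t$ is a real tensor, symmetric in all three indices.

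Consider the real symmetric matrices $M_a=(t_{abc})_{b,c}$. The number $R(f_a,f_b,f_c,f_e)$ is the $(b,e)$ entry of $M_aM_c-M_cM_a$, so these matrices commute. A rotation of the family rotates the vectors $f_b$ in the same way, and hence acts on $t$ as an orthogonal change of coordinates. We may thus assume that all $M_a$ are diagonal. By symmetry, $t_{abc}=0$ unless $a=b=c$. So the form $B_b$ has at most one non-zero entry in the basis $f_1,\ldots,f_k$. Since $B_b$ vanishes on $W^\perp$, its rank is at most one.
\end{proof}

We now combine Lemmas \ref{lem:identity} and \ref{lem:otsuki}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is a $(d,N,s)$-code with $N\geq D-d+2$ and $s<\sigma$. We may assume $s\geq0$. Since $\sigma<1/d$, the code has a complementary family $B_1,\ldots,B_k$, and $k\leq d-2$. We claim that an isometry, applied to the code and the family, makes $\sum_aq(B_a,B_a)\geq0$. For $k=0$ there is nothing to prove.

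Let $\F\neq\OO$, and let $u$ minimize $\|\alpha(u)\|$ over the unit vectors of $\F^d$. The subspace $Z(u)\cap u^\perp$ has dimension at least $d-k-1\geq1$, so it contains a unit vector $v$. By Lemma \ref{lem:otsuki}, $K(u,v)\geq0$. We take $u,v$ as the first two coordinate vectors.

If $\F=\OO$, then $k=1$. Among the three eigenvalues of $B_1$ there are two with a non-negative product. We diagonalize $B_1$ with these two eigenvalues in the first two positions, which proves the claim.

By Lemma \ref{lem:inverse} and (\ref{eq:qsign}), the left side of (\ref{eq:identity}) is now non-negative. But $\kappa(s)<0$ for $s<\sigma$, a contradiction.
\end{proof}

\section{Completion of $(d,D-k,\sigma)$-codes}\label{sect:completion}

For the rest of the paper $\F=\R$ or $\C$. We write $P_i=x_ix_i^*$ and define $\alpha,Z,K,R$ by a complementary family of the code. Let
$$
\Delta_{ij}(u,v)=(x_i^*u)(x_j^*v)-(x_i^*v)(x_j^*u).
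$$
If $u,v$ are the first two coordinate vectors, then $q(P_i,P_j)=\frac12|\Delta_{ij}(u,v)|^2$. So, for orthonormal $u,v$, Lemma \ref{lem:identity} reads
\begin{equation}\label{eq:gauss}
K(u,v)+\sum_{i<j}w_{ij}|\Delta_{ij}(u,v)|^2=\kappa(s)\bigl(\|u\|^2\|v\|^2-|u^*v|^2\bigr).
\end{equation}
When the pair $(u,v)$ is multiplied on the right by a $2\times2$ matrix $M$, both sides are multiplied by $|\det M|^2$. Hence (\ref{eq:gauss}) holds for all $u,v\in\F^d$.

We first consider codes without slack.

\begin{lemma}\label{lem:relative}
Suppose that a $(d,D-l,\sigma)$-code has $\Phi=0$. Then $K$ vanishes identically. If all matrices of a complementary family have their ranges in a subspace of dimension $r$, then
\begin{equation}\label{eq:relative}
l(1-\sigma r)\leq r(1-\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We have $\kappa(\sigma)=0$ and $w_{ij}=0$ for $i\neq j$, so $K=0$ by (\ref{eq:gauss}). Let $B_1,\ldots,B_l$ be the family and $\tau_a=\tr B_a$. Then $\langle B_a,B_a\rangle=1+\sigma\tau_a^2$. Summing $K$ over all ordered pairs of coordinate vectors, we get
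$$
0=\sum_a\bigl(\tau_a^2-\langle B_a,B_a\rangle\bigr)=(1-\sigma)\sum_a\tau_a^2-l.
$$
Let $\Pi$ be the orthogonal projection onto the given subspace. Then $[\Pi,B_a]=(1-\sigma r)\tau_a$ and $[\Pi,\Pi]=r(1-\sigma r)$. Bessel's inequality gives $(1-\sigma r)^2l/(1-\sigma)\leq r(1-\sigma r)$. Since $\sigma r\leq\sigma d<1$, this is (\ref{eq:relative}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Let $X$ be a $(d,D-k,\sigma)$-code with a complementary family $B_1,\ldots,B_k$. We first show that $\Phi=0$.

Suppose that the slack graph has $c\geq1$ components with at least two vertices. For such a component $\Gamma$, let $\pi_\Gamma$ be the orthogonal projection onto the span of the vectors $x_i$, $i\in\Gamma$. Its rank is at least $2$. By (\ref{eq:gauss}) and Lemma \ref{lem:inverse}, we have $K\leq0$, and
\begin{equation}\label{eq:dependent}
K(u,v)=0\iff\pi_\Gamma u\text{ and }\pi_\Gamma v\text{ are linearly dependent for every }\Gamma.
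\end{equation}
Let $T\subset\F^d$ be the subspace of codimension at most $k$ from Lemma \ref{lem:florit}. Since $K$ vanishes on $T\times T$, each space $\pi_\Gamma(T)$ has dimension at most $1$. Therefore
$$
T_0=\{u\in T:\ \pi_\Gamma u=0\text{ for every }\Gamma\}
$$
has codimension at most $c$ in $T$.

This codimension is also at most $k$. Indeed, avoiding finitely many proper subspaces, we can choose $v$ with $\pi_\Gamma v\notin\pi_\Gamma(T)$ for every $\Gamma$. If $u\in T\cap Z(v)$, then $K(u,v)=0$, and (\ref{eq:dependent}) forces $u\in T_0$. So, with $j=\min\{c,k\}$, we have $\dim T_0^\perp\leq k+j$.

For $u\in T_0$ we have $\alpha(u)=0$ and, by (\ref{eq:dependent}), $K(u,\cdot)=0$. Hence $B_au=0$ for all $a$. Thus $T_0^\perp$ contains the ranges of all $B_a$, as well as the ranges of all $P_i$ that are not isolated in the slack graph.

Let $X_0$ consist of the isolated points, and put $l=D-|X_0|\geq k+2j$. The $l$ matrices just listed are linearly independent and $[\cdot,\cdot]$-orthogonal to $X_0$, so they span its orthogonal complement. We apply Lemma \ref{lem:relative} to $X_0$ and $T_0^\perp$. Inequality (\ref{eq:relative}) remains true when $r$ is increased to $k+j$. Also $\sigma(k+j)<1$ by (\ref{eq:range}), so we may then decrease $l$ to $k+2j$. This gives
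$$
(k+2j)\bigl(1-\sigma(k+j)\bigr)\leq(k+j)(1-\sigma),
$$
that is,
$$
\frac1\sigma\leq\frac{(k+j)(k+2j-1)}j=\frac{k(k-1)}j+3k-1+2j.
$$
The right side is convex in $j\in[1,k]$, and its values at the endpoints are $(k+1)^2$ and $6k-2$. This contradicts (\ref{eq:range}), so $\Phi=0$.

Now we apply Lemma \ref{lem:relative} to $X$ itself. Let $r$ be the dimension of the span of the ranges of $B_1,\ldots,B_k$. Inequality (\ref{eq:relative}) says that $k-r\leq\sigma r(k-1)$. For $r<k$ this would give $1\leq\sigma(k-1)^2$, contrary to (\ref{eq:range}). Hence $r\geq k$. By Lemma \ref{lem:cartan}, we may assume that each $B_a$ is a non-zero real multiple of a point $V_a$. The $D$ points $P_i,V_a$ are pairwise orthogonal with respect to $[\cdot,\cdot]$. This means that all their pairwise inner products equal $\sigma$, so they form a tight code.
\end{proof}

\section{Stability of $(d,D-k,\sigma)$-codes}\label{sect:stability}

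As in \cite{BG}, we first show that a nearly optimal code is close to an exact one, and then improve the estimate to a linear one. Our first step uses compactness, so the constant $C$ is not explicit.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
For a $(d,D-k,s)$-code with $s=\sigma+\varepsilon$, let $E=\max_{i,j}\varphi_{ij}$. If the theorem fails, there is a sequence of such codes with $\varepsilon\to0$ and $\varepsilon/E\to0$. All limits and $O$-terms below refer to this sequence. After passing to a subsequence, the vectors $x_i$ and the complementary families converge, and $E=\varphi_{12}$ after relabeling.

The limit is a $(d,D-k,\sigma)$-code. By Theorem \ref{thm:completion}, it is completed to a tight code by some points $V_a=v_av_a^*$, $1\leq a\leq k$. In particular, $E\to0$. After a fixed rotation of the families, $B_a\to V_a/\sqrt{1-\sigma}$. Any $k+2$ unit vectors representing distinct points of the tight code are linearly independent, because $(k+1)\sqrt\sigma<1$ makes their Gram matrix strictly diagonally dominant.

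By (\ref{eq:series}), $w_{ij}=O(E)$ for $i\neq j$. Moreover, $\kappa(s)=O(\varepsilon)=O(E)$. So (\ref{eq:gauss}) and Lemma \ref{lem:polar} show that $R=O(E)$ on unit vectors.

Fix vectors $g_1,\ldots,g_k$ with $v_a^*g_b=\delta_{ab}$, and put $g=\sum_bg_b$ and $T=Z(g)$. Since $B_ag\to v_a/\sqrt{1-\sigma}$, the subspace $T$ converges to the orthogonal complement of $v_1,\ldots,v_k$. For unit vectors $u,y\in T$ and every $b$ we have
$$
\sum_a(u^*B_ay)(g^*B_ag_b)=R(u,y,g,g_b)=O(E).
$$
The matrix $(g^*B_ag_b)_{a,b}$ tends to $I/\sqrt{1-\sigma}$. Hence $u^*B_ay=O(E)$ for all $a$, and so $K=O(E^2)$ on unit vectors of $T$.

Finally, the limits of $x_1$ and $x_2$ are linearly independent modulo $v_1,\ldots,v_k$. So the Gram determinant of the projections of $x_1,x_2$ onto $T$ tends to some $\gamma>0$. This determinant equals $|\Delta_{12}(u,v)|^2$, where $u,v$ is an orthonormal basis of the span of the two projections. We use this pair in (\ref{eq:gauss}). Since $w_{12}\geq E$ and the other terms of the sum are non-negative,
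$$
(\gamma+o(1))E\leq\kappa(s)-K(u,v)=O(\varepsilon)+O(E^2)=o(E).
$$
This contradiction proves the theorem.
\end{proof}

\end{document}
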